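\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\PE}{\widetilde{\mathbb{E}}}
\newcommand{\ts}{\mathsf{ts}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\OBDD}{\mathrm{OBDD}(\wedge,\mathrm{w},\mathrm{r})}
\newcommand{\SDD}{\mathrm{SDD}(\wedge,\mathrm{w},\mathrm{r})}
\newcommand{\DNNF}{\mathrm{d\text{-}SDNNF}(\wedge,\mathrm{w},\mathrm{r})}

\title{The size of tree-like OBDD refutations\\ with weakening and arbitrary reorderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

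\begin{document}
\maketitle

\begin{abstract}
We study refutations whose lines are OBDDs and which may use conjunction, weakening and arbitrary changes of the variable order. We show that tree-like refutations of this kind need size $2^{\Omega(N)}$ for explicit CNF formulas with $N$ variables and polynomially many clauses. Superpolynomial bounds were known only for refutations that use at most logarithmically many orders. Our proof treats every line as a tensor contraction formula. It therefore also applies to SDDs and, with the bound $2^{\Omega(\sqrt N)}$, to structured d-DNNFs.
\end{abstract}

\section{Introduction}

A basic task of proof complexity is to find formulas that are hard for the proof systems behind satisfiability algorithms. For symbolic algorithms, which compute with ordered binary decision diagrams (OBDDs), such a system was defined by Atserias, Kolaitis and Vardi \cite{akv}. Its lines are OBDDs in one fixed variable order and its rules are conjunction and weakening. Since implementations change the order while they run, Itsykson, Knop, Romashchenko and Sokolov \cite{ikrs} added a reordering rule. The system with all three rules is called $\OBDD$. Reordering makes it strictly stronger \cite{biks}, and proving a superpolynomial lower bound for it has been an open problem, even for tree-like refutations \cite{biks,bikrs}.

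The known bounds all give up one of the rules or limit its use. For a single order there are exponential bounds by Segerlind \cite{seg} for tree-like refutations and by Kraj\'i\v{c}ek \cite{kra} for general ones. Without weakening there are exponential bounds for any number of orders \cite{ikrs,bikrs,dcm}. The closest earlier result is due to Buss, Itsykson, Knop, Riazanov and Sokolov \cite{bikrs}. They prove an exponential bound for tree-like $\OBDD$ refutations that use at most $\varepsilon\log N$ different orders, for a small constant $\varepsilon$. Their proof simulates the refutation by a multiparty protocol whose number of players grows with the number of orders, and lower bounds for such protocols stop at logarithmically many players.

We settle the tree-like case. We construct CNF formulas with $N$ variables and $N^{O(1)}$ clauses of width $O(\log N)$ for which every tree-like $\OBDD$ refutation has size $2^{\Omega(N)}$, whatever the number of orders. This is optimal up to the constant in the exponent. The bound also holds for dag-like refutations of depth $\delta N$ for a constant $\delta>0$. It extends to the systems recently studied by Micun and Berkholz \cite{mb}, whose lines are SDDs or structured d-DNNFs; for the latter we get $2^{\Omega(\sqrt N)}$. To our knowledge these are the first superpolynomial bounds for any of these systems in the presence of both weakening and unrestricted reordering. We do not obtain a bound for dag-like refutations of arbitrary depth.

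Our view of the lines resembles the view of circuits in Capelli, Durand and Mengel \cite{cdm}. They pass from iterated matrix products to tensor contractions along a parse tree common to the whole circuit, and they show that contractions with vectors can be carried out first so that all intermediate tensors stay small. An OBDD is an iterated matrix product, a structured circuit is such a contraction formula, and reordering only changes the formula that describes a tensor. So we look for a quantity that depends on the tensor alone, namely its contraction with one fixed signed tensor. Reordering does not change this quantity. Every other inference takes place along a single tree, and contracting that tree to two vectors shows that the inference changes the quantity by a sum over few rectangles. It then remains to find a signed tensor that is almost nonnegative on the rectangles of \emph{all} balanced partitions at once.

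For one fixed partition, such tensors are known from lower bounds for linear programs \cite{clrs,kmr}. We borrow from this line of work the decomposition of rectangles by G\"o\"os, Lovett, Meka, Watson and Zuckerman \cite{glmwz} (see also \cite{gpw}), and we use Grigoriev's functional for Tseitin formulas \cite{gri}. Codes have been used before to defeat many partitions \cite{dhjss}, and expanders to share variables between gadgets \cite{raz}. What we add is an encoding of logarithmic locality for which the decomposition works in every balanced partition, and its use to bound a refutation one inference at a time.

After the definitions in Section~\ref{sec:prelim}, we reduce inferences to rectangles in Section~\ref{sec:local} and construct the formulas in Section~\ref{sec:formulas}. Section~\ref{sec:lower} contains the lower bound: we first treat a restricted class of rectangles and then extend the estimate to all of them. Section~\ref{sec:dags} deals with refutations that reuse lines.

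\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a set of $N$ Boolean variables. We identify a subset of $\{0,1\}^V$ with its indicator function. We write $\mu$ for the uniform probability measure on a cube and $\sd$ for symmetric difference. For $z\in\{\pm1\}^E$ and $T\subseteq E$ we set $z^T:=\prod_{e\in T}z_e$.

\subsection{Refutations}

A \emph{vtree} $\calT$ is a rooted binary tree whose leaves are the variables of $V$. We write $V_t$ for the set of leaves below a node $t$. Consider a circuit with binary $\wedge$- and $\vee$-gates whose inputs are literals and constants. It \emph{respects} $\calT$ if for every $\wedge$-gate there is a node with children $t_1,t_2$ such that the variables below the two inputs of the gate lie in $V_{t_1}$ and $V_{t_2}$, respectively. It is \emph{deterministic} if no assignment satisfies both inputs of an $\vee$-gate. A deterministic circuit that respects a vtree is a structured d-DNNF, or \emph{d-SDNNF} \cite{pd}. Its size is its number of gates.

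An OBDD of size $s$ is a d-SDNNF of size $O(s)$ for the vtree that splits off the variables one by one in the order of the OBDD. Sentential decision diagrams (SDDs) are a larger subclass of d-SDNNFs \cite{dar}. We need only one property of these two subclasses: an OBDD or SDD can be negated with a linear increase in size and without changing its vtree.

\begin{definition}
An $\OBDD$ \emph{refutation} of a CNF formula $F$ is a sequence of OBDDs, called \emph{lines}, each given with its vtree. The last line computes $0$. Every line computes a clause of $F$ or is obtained by one of the following rules.
\begin{itemize}
\item \emph{Join:} it computes the conjunction of two earlier lines, and all three have the same vtree.
\item \emph{Weakening:} it is implied by an earlier line with the same vtree.
\item \emph{Reordering:} it computes the same function as an earlier line, with any vtree.
\end{itemize}
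The \emph{size} of the refutation is the total size of its lines. It is \emph{tree-like} if every line is used as a premise at most once. The systems $\SDD$ and $\DNNF$ are defined in the same way.
\end{definition}

\subsection{Tensor formulas and rectangles}

We use the contraction formulas of \cite{cdm} in the following special form.

\begin{definition}
A \emph{tensor formula} of order $q$ along $\calT$ consists of a $q\times2$ matrix for every leaf, a $q\times q\times q$ tensor for every inner node, and an output vector of length $q$. All entries are nonnegative integers. On an assignment, every node computes a vector of length $q$. A leaf $x$ contracts its matrix with $(1-x,x)$, and an inner node contracts its tensor with the vectors of its two children. The value of the formula is the inner product of the output vector with the vector of the root.
\end{definition}

A partition $(A,B)$ of $V$ is \emph{balanced} if $|A|,|B|\ge N/3$. A \emph{rectangle} for $(A,B)$ is a set $X\times Y$ with $X\subseteq\{0,1\}^A$ and $Y\subseteq\{0,1\}^B$. The \emph{partition number} of a Boolean function $f$ for $(A,B)$ is the least number of rectangles that partition $\{0,1\}^V$ and on each of which $f$ is constant. We will use the following consequence of a theorem of Yannakakis.

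\begin{proposition}[\cite{yan}]\label{prop:yan}
If $f^{-1}(1)$ is a disjoint union of $q\ge2$ rectangles for $(A,B)$, then the partition number of $f$ for $(A,B)$ is at most $2^{O(\log^2q)}$.
\end{proposition}

\subsection{Expanders and codes}

For a vertex set $U$ of a graph, $\partial U$ is the set of edges with exactly one end in $U$.

\begin{proposition}\label{prop:graphs}
There is a constant $\Delta$ such that for all large $n$ and $m$ the following graphs can be constructed in polynomial time.
\begin{enumerate}
\item A $10$-regular graph on $n$ vertices with $|\partial U|\ge|U|$ whenever $|U|\le n/2$.
\item A $\Delta$-regular bipartite graph with $m$ vertices on each side in which every set of at least $m/5$ right vertices is adjacent to all but at most $m/16000$ left vertices.
\end{enumerate}
\end{proposition}

\begin{proof}
For every fixed even $D\ge4$ and every large number of vertices, Alon \cite{alon} constructs $D$-regular graphs whose nontrivial eigenvalues have absolute value at most $\lambda=2\sqrt{D-1}+1$. We use two standard facts about such graphs \cite{hlw}. First, $|\partial U|\ge\frac{D-\lambda}{2}|U|$ for sets of at most half the vertices, and $D=10$ gives the first claim. Second, on $m$ vertices, two sets with no edge between them have sizes whose product is at most $(\lambda/D)^2m^2$. For the second claim take the bipartite double cover with $D=\Delta$ so large that $(\lambda/\Delta)^2\le1/80000$.
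\end{proof}

\begin{proposition}\label{prop:code}
For $r\ge1$ and $\beta=1000r$, one can construct in time $2^{O(r)}$ a matrix $G\in\F^{r\times\beta}$ of rank $r$ with the following property. For every set $P$ of at least $\beta/6$ columns, the space of all $\alpha\in\F^r$ such that $\alpha G$ vanishes on $P$ has dimension at most $2$.
\end{proposition}

\begin{proof}
Choose the rows one by one, each at Hamming distance at least $0.48\beta$ from the span of the previous ones. By Hoeffding's inequality this excludes at most $2^r\cdot2^\beta e^{-0.0008\beta}=2^\beta(2e^{-0.8})^r<2^\beta$ vectors, so a choice is always possible. Then $\alpha G$ has weight at least $0.48\beta$ for all $\alpha\ne0$.

Suppose that a space of dimension $3$ vanishes on $P$. Every column outside $P$ is nonzero in at most $4$ of its $7$ nonzero words. So their average weight is at most $\frac47\cdot\frac56\beta<0.48\beta$, a contradiction.
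\end{proof}

\section{From refutations to rectangles}\label{sec:local}

We now replace the three proof systems by a single one that only speaks about functions.

\begin{definition}
A \emph{$q$-local refutation} of $F$ is a sequence of Boolean functions that ends with $0$ and in which every function $f$ is
\begin{itemize}
\item a clause of $F$, or
\item a copy of an earlier function, its premise, or
\item implied by the conjunction of one or two earlier functions, its premises, such that for some balanced partition $f$ and its premises all have partition number at most $q$.
\end{itemize}
The \emph{tree size} $\ts(f)$ is $1$ plus the sum of the tree sizes of the premises of $f$. The tree size of the refutation is that of its last function.
\end{definition}

Note that every inference may use its own partition.

\begin{proposition}\label{prop:local}
The functions computed by the lines of a refutation of size $s$ form a $q$-local refutation with the same premises. Here $q=O(s)$ for $\OBDD$ and $\SDD$, and $q=2^{O(\log^2s)}$ for $\DNNF$.
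\end{proposition}

The proposition follows from two lemmas. The first resembles the construction of a contraction formula along a common parse tree in \cite{cdm}, with the vtree in the role of the parse tree. Together the two lemmas recover the known rectangle bound for structured circuits \cite{bcms}.

\begin{lemma}\label{lem:formula}
If $f$ has a d-SDNNF of size $s$ that respects $\calT$, then $f$ is the value of a tensor formula of order $s+1$ along $\calT$.
\end{lemma}

\begin{proof}
The claim is clear if $f$ is constant. Otherwise we propagate constants, so that every gate has a variable below it. We let a node $t$ compute the values of all gates whose variables lie in $V_t$, together with the constant $1$, padded with zeros. If $t$ is a leaf $x$, every such value is a combination of $1-x$ and $x$ with coefficients in $\{0,1\}$.

Let $t$ have children $t_1$ and $t_2$. We show by induction on the gates that every value computed at $t$ is a bilinear function of the vectors of $t_1$ and $t_2$ with nonnegative integer coefficients. The constant $1$ is the product of the two constants. A gate whose variables all lie below one child is an entry of the vector of that child times the constant of the other. Now let the gate have variables below both children. If it is an $\vee$-gate, it is the sum of its inputs by determinism. If it is an $\wedge$-gate, the node at which its variables are split can only be $t$, so it is the product of one entry from each child. Finally, the output vector selects the output gate.
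\end{proof}

\begin{lemma}\label{lem:cut}
Let the Boolean function $f$ be the value of a tensor formula of order $q$ along $\calT$, and let $t$ be a node. Then $f^{-1}(1)$ is a disjoint union of at most $q$ rectangles for $(V_t,V\setminus V_t)$.
\end{lemma}

\begin{proof}
Let $A=V_t$ and $B=V\setminus V_t$, and let $a(x_A)$ be the vector computed at $t$. Every subtree that hangs off the path from $t$ to the root computes a vector that depends only on $x_B$. Contracting with these vectors first turns the tensors on the path into matrices. Their product with the output vector is a vector $b(x_B)$, and
\[ f(x)=\sum_{i=1}^q a_i(x_A)\,b_i(x_B). \]
All terms are nonnegative integers and $f\le1$. So the rectangles $\{a_i>0\}\times\{b_i>0\}$ are disjoint and their union is $f^{-1}(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
A reordering is a copy. The lines in a join or a weakening share a vtree. Walk down from its root, always to the child with more leaves, until a node $t$ with $|V_t|\le2N/3$ is reached. Then $(V_t,V\setminus V_t)$ is balanced. For OBDDs and SDDs we apply Lemmas \ref{lem:formula} and \ref{lem:cut} to each of the lines and to its negation. For d-SDNNFs we apply them to each of the lines and then use Proposition \ref{prop:yan}.
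\end{proof}

\section{The hard formulas}\label{sec:formulas}

Our formulas are Tseitin formulas in which every edge variable is replaced by a function of $O(\log n)$ new variables. The new variables are shared between the edges.

\subsection{Tseitin constraints}

Let $n$ be a large multiple of $4$ and let $H$ be the graph from the first part of Proposition \ref{prop:graphs}. Let $E$ be its edge set and put
\[ m:=|E|=5n,\qquad d:=n/4. \]
Fix a vertex $v_0$. For a vertex set $U$ let $\sigma(U)=-1$ if $v_0\in U$ and $\sigma(U)=1$ otherwise. The \emph{constraint} of a vertex $v$ on $z\in\{\pm1\}^E$ is $z^{\partial\{v\}}=\sigma(\{v\})$.

Following \cite{gri}, we define a coefficient $c(T)$ for all $T\subseteq E$ with $|T|\le d$. If $T=\partial U$ for a set $U$ with $|U|\le d$, then $c(T):=\sigma(U)$. Otherwise $c(T):=0$. The set $U$ is unique, because two such sets differ in at most $n/2$ vertices and their difference has empty boundary.

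\begin{lemma}\label{lem:mult}
If $T$, $T'$ and $T\sd T'$ have size at most $d$ and $c(T)\ne0$, then $c(T\sd T')=c(T)c(T')$.
\end{lemma}

\begin{proof}
Assume first that $c(T')\ne0$, and write $T=\partial U$ and $T'=\partial U'$ with $|U|,|U'|\le d$. Then $T\sd T'=\partial(U\sd U')$ and $|U\sd U'|\le n/2$. By expansion $|U\sd U'|\le|T\sd T'|\le d$, so $c(T\sd T')=\sigma(U)\sigma(U')$. If $c(T')=0$, then also $c(T\sd T')=0$, since otherwise the first case applied to $T$ and $T\sd T'$ would give $c(T')\neq0$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $I\subseteq E$ with $|I|\le d/2$ and let $\zeta\in\{\pm1\}^I$. For $T\subseteq E\setminus I$ with $|T|\le d/2$ put $\gamma(T):=\sum_{S\subseteq I}c(S\cup T)\zeta^S$. Then $|\gamma(T)|\le\gamma(\emptyset)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mult}, the sets $S\subseteq I$ with $c(S)\ne0$ form a group under $\sd$ and $S\mapsto c(S)\zeta^S$ is a character of this group. Hence $\gamma(\emptyset)\ge0$. If all terms of $\gamma(T)$ vanish, we are done. Otherwise choose $S_0\subseteq I$ with $c(S_0\cup T)\ne0$. Substituting $S_0\sd S$ for $S$ and using Lemma \ref{lem:mult} gives $\gamma(T)=c(S_0\cup T)\zeta^{S_0}\gamma(\emptyset)$.
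\end{proof}

\subsection{The encoding}

Let $\Delta$ be the constant of Proposition \ref{prop:graphs} and put
\[ \ell:=\lceil\log_2(2m)\rceil,\qquad k:=20\ell+1,\qquad \beta:=1000\Delta k,\qquad N:=m\beta. \]
The variables are divided into $m$ \emph{blocks} $x_1,\dots,x_m\in\F^\beta$. Let $\Gamma$ be the bipartite graph of Proposition \ref{prop:graphs}, with $E$ on the left and the blocks on the right. Let $G$ be the matrix of Proposition \ref{prop:code} for $r=\Delta k$.

For every block $x_i$ we cut $Gx_i\in\F^{\Delta k}$ into $\Delta$ pieces of length $k$ and send one piece to each neighbour of the block in $\Gamma$. Let $s_e(x)\in\F^k$ be the sum of the pieces sent to $e\in E$. We set
\[ z_e(x):=g(s_e(x)),\qquad\text{where}\quad g(s',s'',t):=(-1)^{\langle s',s''\rangle+t}\quad\text{for }s',s''\in\F^{10\ell},\ t\in\F. \]

\begin{definition}
For every vertex $v$ of $H$, the constraint of $v$ on $z(x)$ depends on at most $10\Delta$ blocks. For every assignment to these blocks that violates the constraint, the formula $F_n$ contains the clause that is falsified exactly by this assignment.
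\end{definition}

The formula $F_n$ has $N=\Theta(n\log n)$ variables and $M\le n2^{10\Delta\beta}=n^{O(1)}$ clauses of width $O(\log n)$. It can be constructed in polynomial time.

\begin{observation}\label{obs:odd}
The formula $F_n$ is unsatisfiable. Indeed, the left-hand sides of all constraints multiply to $1$ and the right-hand sides to $-1$. So every assignment violates an odd number of constraints, and each violated constraint contributes exactly one falsified clause.
\end{observation}

Fix a balanced partition $(A,B)$. Since $s_e$ is linear, we can write $s_e(x)=s_e^A(x_A)+s_e^B(x_B)$. For $T\subseteq E$ let $s_T^A$ be the tuple $(s_e^A)_{e\in T}$. A block is \emph{$A$-rich} if at least $\beta/6$ of its variables lie in $A$. We define $s_T^B$ and $B$-rich blocks in the same way. An edge $e\in E$ is \emph{split} if it has an $A$-rich neighbour and a $B$-rich neighbour in $\Gamma$. The next lemma is all we need to know about the partition.

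\begin{lemma}\label{lem:split}
At most $d/400$ edges are not split. If $T$ is a set of split edges, then every value of $s_T^A$ is taken on a subset of $\{0,1\}^A$ of measure at most $2^{-19\ell|T|}$. The same holds for $B$.
\end{lemma}

\begin{proof}
If a fraction $\theta$ of the blocks is $A$-rich, then $\frac13\le\theta+\frac16(1-\theta)$, so $\theta\ge\frac15$. Hence at most $m/16000$ edges have no $A$-rich neighbour. The same holds for $B$, and $2m/16000=d/400$.

For the second claim we bound the codimension of the image of the linear map $s_T^A$. Let $(\alpha_e)_{e\in T}$, with $\alpha_e\in\F^k$, satisfy $\sum_{e\in T}\langle\alpha_e,s_e^A\rangle=0$ identically, and put $\alpha_e=0$ for $e\notin T$. For a block $i$ let $\alpha^{(i)}\in\F^{\Delta k}$ list the $\alpha_e$ of its neighbours in the order of the pieces. The coefficients of the variables of block $i$ in $\sum_e\langle\alpha_e,s_e\rangle$ form the vector $\alpha^{(i)}G$. So this vector vanishes on the variables in $A$. If the block is $A$-rich, Proposition \ref{prop:code} confines $\alpha^{(i)}$ to a fixed space of dimension at most $2$.

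Choose one $A$-rich neighbour for every $e\in T$. The vectors $\alpha^{(i)}$ of these at most $|T|$ blocks determine all $\alpha_e$. Thus the codimension is at most $2|T|$, and $s_T^A$ has rank at least $(k-2)|T|\ge19\ell|T|$.
\end{proof}

\section{From rectangles to lower bounds}\label{sec:lower}

We now prove our main result.

\begin{theorem}\label{thm:main}
Every tree-like $\OBDD$ or $\SDD$ refutation of $F_n$ has size $2^{\Omega(N)}$. Every tree-like $\DNNF$ refutation of $F_n$ has size $2^{\Omega(\sqrt N)}$.
\end{theorem}

The signed tensor announced in the introduction is $x\mapsto p(z(x))$, where $p(z):=\sum_{|T|\le d}c(T)z^T$. For $f\colon\{0,1\}^V\to\mathbb{R}$ we put
\[ \PE[f]:=\Ex_x\bigl[f(x)\,p(z(x))\bigr], \]
where $x$ is uniform. This linear functional does not depend on any order or partition.

\begin{lemma}\label{lem:basic}
We have $\PE[1]=1$ and $|\PE[R]|\le2^m\mu(R)$ for every set $R$. If $W_v$ is the set of assignments that violate the constraint of $v$, then $\PE[W_v]=0$.
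\end{lemma}

\begin{proof}
The inequality follows from $|p|\le2^m$. Since $G$ has full row rank, all pieces are independent and uniform. Every piece is sent to one edge only, so the $s_e(x)$ are independent and uniform. As $g$ is balanced, $z(x)$ is uniform on $\{\pm1\}^E$. Therefore $\PE[z^T]=c(T)$ for $|T|\le d$, and in particular $\PE[1]=1$. Finally, $W_v=\frac12\bigl(1-\sigma(\{v\})z^{\partial\{v\}}\bigr)$ and $c(\partial\{v\})=\sigma(\{v\})$.
\end{proof}

In the next two subsections we fix an arbitrary balanced partition $(A,B)$ and show that $\PE$ is almost nonnegative on its rectangles.

\subsection{Spread rectangles}

\begin{definition}
Let $I\subseteq E$. A nonempty set $X\subseteq\{0,1\}^A$ is \emph{spread outside $I$} if for every nonempty $T\subseteq E\setminus I$, each value of $s_T^A$ is taken on at most a fraction $2^{-12\ell|T|}$ of $X$. The definition for subsets of $\{0,1\}^B$ is the same. A rectangle $X\times Y$ is \emph{spread} if there is a set $I$ with $|I|\le d/2$ such that $(z_e)_{e\in I}$ is constant on $X\times Y$ and both $X$ and $Y$ are spread outside $I$.
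\end{definition}

\begin{proposition}\label{prop:spread}
If $R$ is a spread rectangle, then $\PE[R]\ge-2^{m-\ell d/2}\mu(R)$.
\end{proposition}

\begin{proof}
Let $R=X\times Y$ and $I$ be as in the definition, and let $\zeta\in\{\pm1\}^I$ be the constant value. We write $\Ex_R$ for the average over $R$.

We first bound $\Ex_R[z^T]$ for $T\subseteq E\setminus I$. The symmetric matrix $K=(g(a+b))_{a,b\in\F^k}$ has the characters of $\F^k$ as eigenvectors. Its eigenvalues are the sums $\sum_sg(s)(-1)^{\langle y,s\rangle}$ for $y\in\F^k$, and each of these is $0$ or $\pm2^{10\ell+1}$. Let $\pi_A$ and $\pi_B$ be the distributions of $s_T^A$ on $X$ and of $s_T^B$ on $Y$. Their entries are at most $2^{-12\ell|T|}$, so their Euclidean norms are at most $2^{-6\ell|T|}$. Hence
\begin{equation}\label{eq:bias}
\bigl|\Ex_R[z^T]\bigr|=\bigl|\pi_A^{\top}K^{\otimes|T|}\pi_B\bigr|\le2^{(10\ell+1-12\ell)|T|}\le2^{-\ell|T|}.
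\end{equation}

Now we expand
\[ \frac{\PE[R]}{\mu(R)}=\Ex_R[p(z)]=\sum_{T\subseteq E\setminus I}\Ex_R[z^T]\sum_{\substack{S\subseteq I\\|S|+|T|\le d}}c(S\cup T)\zeta^S. \]
For $|T|\le d/2$ the inner sum runs over all $S\subseteq I$ and equals $\gamma(T)$. Since $2^{-\ell}\le1/(2m)$, we have $\sum_{T\ne\emptyset}2^{-\ell|T|}\le(1+\frac1{2m})^m-1<1$. By Lemma \ref{lem:positive} and \eqref{eq:bias}, the terms with $|T|\le d/2$ thus contribute at least
\[ \gamma(\emptyset)\Bigl(1-\sum_{T\ne\emptyset}2^{-\ell|T|}\Bigr)\ge0. \]
There are at most $2^m$ pairs $(S,T)$ with $|T|>d/2$. By \eqref{eq:bias}, each contributes at most $2^{-\ell d/2}$ in absolute value.
\end{proof}

\subsection{Arbitrary rectangles}

A general rectangle is not spread. We show that it can be cut into spread rectangles and a remainder of very small measure. Let $I_0$ be the set of edges that are not split. We first assume that these edges are under control.

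\begin{lemma}\label{lem:decompose}
Let $R$ be a rectangle on which $(z_e)_{e\in I_0}$ is constant. Then $R$ is a disjoint union of spread rectangles and a set of measure at most $2^{-\ell d/4}$.
\end{lemma}

\begin{proof}
A \emph{cell} is a nonempty rectangle $X\times Y$ together with disjoint sets $I_A,I_B$ of split edges such that
\begin{itemize}
\item $s^A_{I_A}$ is constant on $X$ and $s^B_{I_B}$ is constant on $Y$, and
\item $(z_e)_{e\in I}$ is constant on $X\times Y$, where $I:=I_0\cup I_A\cup I_B$.
\end{itemize}
Its \emph{level} is $\nu:=|I_A|+|I_B|$ and its \emph{weight} is $\Psi:=\mu(X\times Y)^{1/2}\,2^{-8\ell\nu}$. By Lemma \ref{lem:split} we have $\mu(X\times Y)\le2^{-19\ell\nu}$, and so
\begin{equation}\label{eq:weight}
\mu(X\times Y)\le\mu(X\times Y)^{1/2}\,2^{-9\ell\nu}=2^{-\ell\nu}\,\Psi.
\end{equation}

We claim that a cell of level $\nu\le d/4$ can be partitioned into at most one spread rectangle and cells of higher level whose total weight is at most $\Psi$.

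Start with $X^{(1)}:=X$. As long as $X^{(j)}$ is nonempty and not spread outside $I$, choose a nonempty set $T_j\subseteq E\setminus I$ and a value of $s^A_{T_j}$ that witness this. Let $X_j$ be the part of $X^{(j)}$ where this value is taken, and let $X^{(j+1)}:=X^{(j)}\setminus X_j$. With $r_j:=\mu(X^{(j)})$ we have $\mu(X_j)=r_j-r_{j+1}>2^{-12\ell|T_j|}r_j$. Therefore
\[ \mu(X_j)^{1/2}=\frac{\mu(X_j)}{\mu(X_j)^{1/2}}\le2^{6\ell|T_j|}\,\frac{r_j-r_{j+1}}{\sqrt{r_j}}\le2^{6\ell|T_j|}\cdot2\bigl(\sqrt{r_j}-\sqrt{r_{j+1}}\bigr). \]
On $X_j\times Y$ the tuple $(z_e)_{e\in T_j}$ depends only on $x_B$. Its values partition $Y$ into at most $2^{|T_j|}$ classes $Y'$, and $\sum_{Y'}\mu(Y')^{1/2}\le2^{|T_j|/2}\mu(Y)^{1/2}$ by the Cauchy--Schwarz inequality. Each $X_j\times Y'$ is a cell with the sets $I_A\cup T_j$ and $I_B$. For fixed $j$ these cells have total weight at most
\[ 2^{(6\ell+\frac12-8\ell)|T_j|}\cdot2\bigl(\sqrt{r_j}-\sqrt{r_{j+1}}\bigr)\,\mu(Y)^{1/2}\,2^{-8\ell\nu}. \]
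The first factor is at most $1/4$, because $T_j\neq\emptyset$ and $\ell\ge2$. The sum over $j$ telescopes and is at most $\Psi/2$.

Let $X^*$ be what remains of $X$. If it is empty, the claim is proved. Otherwise $X^*$ is spread outside $I$, and we treat the cell $X^*\times Y$ in the same way with the roles of $A$ and $B$ exchanged. This gives further cells of higher level and of total weight at most $\Psi/2$. It leaves a rectangle $X^*\times Y^*$ in which $Y^*$ is empty or spread outside $I$. In the second case the rectangle is spread, since $|I|\le d/400+d/4\le d/2$. This proves the claim.

If $R$ is nonempty, it is a cell of level $0$ and weight at most $1$. We apply the claim repeatedly until all remaining cells have level greater than $d/4$. Their total weight is still at most $1$, so by \eqref{eq:weight} their total measure is at most $2^{-\ell d/4}$.
\end{proof}

\begin{proposition}\label{prop:rectangles}
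Let $\tau:=2^{-\ell d/10}$ and let $n$ be large. For every balanced partition and every rectangle $R$ for this partition, $\PE[R]\ge-\tau$.
\end{proposition}

\begin{proof}
Partition $R$ according to the values of $s^A_{I_0}$ and $s^B_{I_0}$. By Lemma \ref{lem:split} this gives at most $2^{2k|I_0|}\le2^{42\ell d/400}$ rectangles. Lemma \ref{lem:decompose} applies to each such rectangle $R'$. We use Proposition \ref{prop:spread} for the spread rectangles and Lemma \ref{lem:basic} for the remainder, and obtain
\[ \PE[R']\ge-2^{m-\ell d/2}-2^{m-\ell d/4}\ge-2^{m+1-\ell d/4}. \]
Since $m=20d$, it follows that $\PE[R]\ge-2^{20d+1-0.145\ell d}$. This is at least $-\tau$ for large $n$, because $\ell$ tends to infinity.
\end{proof}

\subsection{Local refutations}

\begin{theorem}\label{thm:local}
There is a constant $\varepsilon>0$ such that for all large $n$, every $q$-local refutation of $F_n$ of tree size $L$ satisfies $Lq^3\ge2^{\varepsilon N}$.
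\end{theorem}

\begin{proof}
We show by induction that every function $f$ in the refutation satisfies
\begin{equation}\label{eq:invariant}
\PE[1-f]\le\ts(f)\cdot2Mq^3\tau.
\end{equation}

\smallskip\noindent\textbf{$f$ is a clause.} Let $v$ be its vertex. The set $W_v$ is the disjoint union of the subcubes that falsify the clauses of $v$, and one of them is $1-f$. A subcube is a rectangle for every partition. By Lemma \ref{lem:basic} the values of $\PE$ on these subcubes sum to $0$, and by Proposition \ref{prop:rectangles} each is at least $-\tau$. Hence $\PE[1-f]\le M\tau$.

\smallskip\noindent\textbf{$f$ is a copy.} The left-hand side of \eqref{eq:invariant} is the same as for the premise.

\smallskip\noindent\textbf{$f$ is implied by its premises $f_i$.} Consider
\[ h:=\sum_i(1-f_i)-(1-f). \]
An assignment that falsifies $f$ falsifies a premise, so $h$ takes values in $\{0,1,2\}$. For the balanced partition of this inference, intersect the rectangles given by the partition numbers of $f$ and its premises. This partitions $\{0,1\}^V$ into at most $q^3$ rectangles on which $h$ is constant. By Proposition \ref{prop:rectangles}, $\PE[h]\ge-2q^3\tau$. Thus $\PE[1-f]\le\sum_i\PE[1-f_i]+2q^3\tau$, which gives \eqref{eq:invariant}.

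\smallskip
For the last function, \eqref{eq:invariant} reads $1\le L\cdot2Mq^3\tau$. The theorem follows because $N=\Theta(\ell d)$ and $M=n^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A tree-like refutation of size $s$ has tree size at most $s$. By Proposition \ref{prop:local} and Theorem \ref{thm:local} we get $O(s^4)\ge2^{\varepsilon N}$ for OBDDs and SDDs, and $2^{O(\log^2s)}\ge2^{\varepsilon N}$ for d-SDNNFs.
\end{proof}

\begin{remark}
Every unsatisfiable CNF formula has a tree-like $\OBDD$ refutation of size $2^{O(N)}$, obtained by simulating tree-like resolution. So the first bound of Theorem \ref{thm:main} is tight. On the other hand, by Observation \ref{obs:odd} the polynomials that indicate the falsified clauses of $F_n$ sum to $1$ over $\F$. This is a Nullstellensatz refutation of polynomial size. Hence none of the three tree-like systems polynomially simulates Nullstellensatz over $\F$.
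\end{remark}

\section{The power of reusing lines}\label{sec:dags}

Theorem \ref{thm:local} does not assume that the refutation is tree-like. It only charges a line once for every path that leads from it to the last line. So it also shows that a short refutation of $F_n$ must be deep and must nest its reused lines deeply. The \emph{depth} of a refutation is the largest number of joins on a path from a clause to the last line. A line is \emph{shared} if it is used as a premise more than once.

\begin{corollary}\label{cor:depth}
There is a constant $\delta>0$ such that the bounds of Theorem \ref{thm:main} hold for all refutations of $F_n$ of depth at most $\delta N$, tree-like or not.
\end{corollary}

\begin{proof}
Unfold a refutation of size $s$ into a tree. This tree branches only at joins, so it has at most $2^{\delta N}$ leaves. Each of its paths has at most $s$ nodes. Thus the tree size is at most $s2^{\delta N}$. For $\delta=\varepsilon/2$, Theorem \ref{thm:local} gives $sq^3\ge2^{\varepsilon N/2}$, and we conclude with Proposition \ref{prop:local}.
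\end{proof}

\begin{corollary}\label{cor:shared}
If every path in an $\OBDD$ or $\SDD$ refutation of $F_n$ contains at most $h$ shared lines, then the refutation has size $2^{\Omega(N/(h+1))}$.
\end{corollary}

\begin{proof}
Let $s$ be the size. Unfold the derivation of a line, but stop at the shared lines among its ancestors. In the resulting tree every line that is not shared occurs at most once, and at most $2s$ leaves are shared lines. By induction on $h$, the tree size of the refutation is at most $(3s)^{h+1}$. Now apply Proposition \ref{prop:local} and Theorem \ref{thm:local}.
\end{proof}

In particular, the size is superpolynomial as long as $h=o(N/\log N)$.

\section{Conclusion}

We have proved that tree-like refutations with join, weakening and unrestricted reordering need exponential size, whether their lines are matrix products or contraction formulas along arbitrary trees. Reordering costs nothing in our argument, because the quantity that we follow through the refutation depends only on the function that a line computes.

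The general dag-like case remains open. The error in \eqref{eq:invariant} is exponentially small, but it can double at every join. For a fixed partition, lower bounds for dag-like protocols avoid this by deleting a small set of rows and columns once and for all \cite{ggks}. Such a deletion turns rectangles into rectangles only for the partition in which it was made, and we do not know how to replace it when the partition changes.

Two smaller questions are left as well. The clauses of $F_n$ have logarithmic width, and we do not know whether constant width suffices for a bound of $2^{\Omega(N)}$. For d-SDNNFs, the square root in the exponent comes only from Proposition \ref{prop:yan}, and it would be interesting to remove it.

\end{document}
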